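\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\numberwithin{lemma}{section}
\numberwithin{claim}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\px}{\partial_x}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Creation of a third wave in the collision of two solitons\\ for the BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study what is left behind when two solitons of the BBM equation
$$(1-\px^2)\partial_t u+\px(u+u^2)=0$$
collide. For arbitrary speeds $c_1>c_2>1$, we prove that an inelastic collision never ends with at most two solitons and a residue that tends to zero uniformly. Thus, if the solution resolves into solitons and radiation after an inelastic collision, at least three solitons come out.

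In the regime of nearly equal solitons, treated by Martel and Merle, and in the regime of one small soliton, treated by Martel, Merle and Mizumachi, we prove unconditionally that a third wave is created. Its amplitude stays bounded from below and it travels faster than all linear waves. This confirms the prediction of Martel, Merle and Mizumachi that the residue is not purely dispersive.

We also show that no nonzero localized initial data with $\int u_0\geq 0$ disperses, whatever its size. The main tool is a monotonicity formula for the energy along the line $x=t$.
\end{abstract}

\section{Introduction}

This paper deals with the Benjamin--Bona--Mahony equation \cite{BBM}
\begin{equation}\label{BBM}\tag{BBM}
(1-\px^2)\partial_t u+\px(u+u^2)=0,\qquad t,x\in\RR .
\end{equation}
Each $u_0\in H^1$ gives rise to a unique global solution, along which the quantities
\begin{equation}\label{cons}
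M(u)=\int (u^2+u_x^2)\quad\text{(mass)},\qquad E(u)=\int\Big(u^2+\frac23u^3\Big)\quad\text{(energy)}
\end{equation}
are constant. The solitons are the solutions $Q_c(x-ct-x_0)$, $c>1$, where
$$
Q_c(x)=(c-1)Q(k_cx),\qquad k_c=\sqrt{\frac{c-1}{c}},\qquad Q(x)=\frac32\cosh^{-2}\Big(\frac x2\Big).
$$
We call $\int u$ the \emph{volume} of $u$. The volume of a soliton is
$$I(c)=\int Q_c=6\sqrt{c(c-1)} .$$
Linear waves have group velocity at most $1$, and we call $x=t$ the \emph{sonic line}.

Given $c_1>c_2>1$, El Dika and Martel \cite{EM} proved that exactly one solution $U$ is asymptotic in $H^1$ to $\sum_j Q_{c_j}(x-c_jt)$ as $t\to-\infty$, and that for some $C,\gamma>0$,
\begin{equation}\label{U}
\|U(t)-Q_{c_1}(\cdot-c_1t)-Q_{c_2}(\cdot-c_2t)\|_{H^1}\le Ce^{-\gamma|t|},\qquad t\le0 .
\end{equation}
Other positions of the incoming solitons give translates of $U$ in space and time. The collision problem is to describe $U$ as $t\to+\infty$.

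\subsection{Review on collisions and their residue}

For the KdV equation, the incoming solitons come out unchanged and nothing else remains. For \eqref{BBM}, computations going back to \cite{ABM} and \cite{BPS} show two slightly modified solitons followed by a small dispersive tail.

The first rigorous descriptions of inelastic collisions are due to Martel and Merle \cite{MM1}, \cite{MM2}, for the quartic (gKdV) equation. For \eqref{BBM}, Martel, Merle and Mizumachi \cite{MMM} treated the case where $c_2$ is close to $1$, and Martel and Merle \cite{MM} the case where $c_2$ is close to $c_1$. In both cases two solitons come out, together with a small nonzero residue. The residue tends to zero in a region $x>\sigma t$ that contains the two solitons, with $\sigma>1$.

These works leave open the behavior of the residue for $x<\sigma t$. For the quartic equation, the scattering result of Tao \cite{T1} indicates that the residue is radiation. In \cite[Remark 2]{MMM}, the question is stated as an open problem for \eqref{BBM}, with the prediction that the residue is probably not purely dispersive. The known results on asymptotic stability (\cite{MW}, \cite{EM}, \cite{Ma}, \cite{CDM}) and on decay of small solutions (\cite{KM}) do not reach the sonic line, where this question is decided.

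\subsection{Main results}

We say that a solution $u$ has $n\ge 0$ \emph{outgoing solitons}, of speeds $c_1^+>\dots>c_n^+>1$, with \emph{residue} $w$, if
\begin{equation}\label{out}
u(t,x)=\sum_{j=1}^nQ_{c_j^+}(x-x_j(t))+w(t,x),\qquad \lim_{t\to+\infty}\|w(t)\|_{L^\infty(x\ge\sigma t)}=0,
\end{equation}
where the $x_j$ are continuous, $x_j(t)/t\to c_j^+$, and $\sigma>1$ is smaller than all the $c_j^+$. The residue is \emph{dispersive} if $\|w(t)\|_{L^\infty(\RR)}\to0$; no rate is required. We say that a function $w$ \emph{contains a supersonic wave} if, for some $\delta>0$,
\begin{equation}\label{super}
\liminf_{t\to+\infty}\ \sup_{x\ge(1+\delta)t}w(t,x)>0 .
\end{equation}
Throughout, $\eta_0>0$ is an absolute constant, fixed in \eqref{eta}.

\begin{theorem}[Collision of two solitons with arbitrary speeds]\label{TH1}
Let $c_1>c_2>1$. Assume that $U$ has $n\le2$ outgoing solitons, with a residue such that
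\begin{equation}\label{small}
\limsup_{t\to+\infty}\|w(t)\|_{L^\infty(\RR)}<\min(\eta_0,c_2-1).
\end{equation}
Then exactly one of the following holds.
\begin{itemize}
\item[\rm(i)] The collision is elastic: $n=2$, $c_1^+=c_1$, $c_2^+=c_2$ and $\|w(t)\|_{H^1}\to0$.
\item[\rm(ii)] The residue contains a supersonic wave.
\end{itemize}
In particular, if the collision is not elastic and $U$ has $n$ outgoing solitons with a dispersive residue, then $n\ge3$.
\end{theorem}

\begin{theorem}[Creation of a third wave]\label{TH2}
Assume that one of the following holds.
\begin{itemize}
\item[\rm(a)] $c_1=\bar c+\mu(\bar c-1)$ and $c_2=\bar c-\mu(\bar c-1)$, where $\bar c>1$ and $\mu>0$ is small enough depending on $\bar c$.
\item[\rm(b)] $c_1>1$, and $c_2-1>0$ is small enough depending on $c_1$.
\end{itemize}
Then $U$ has two outgoing solitons, of speeds $c_1^+>c_2^+$, and there exist $1<\sigma_1<\sigma_2<c_2^+$ such that
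\begin{equation}\label{third}
\liminf_{t\to+\infty}\ \sup_{\sigma_1t\le x\le\sigma_2t}U(t,x)>0 .
\end{equation}
\end{theorem}

Both results come from a general property of \eqref{BBM}, which holds for data of any size.

\begin{theorem}[Nonnegative volume does not disperse]\label{TH3}
Let $u_0\in H^1\cap L^1$ be such that $e^{ax}u_0\in H^1$ for some $a>0$, and let $u$ be the corresponding solution.
\begin{itemize}
\item[\rm(i)] If $u_0\not\equiv0$ and $\int u_0\ge0$, then
$$\limsup_{t\to+\infty}\|u(t)\|_{L^\infty(x\ge t)}>0 .$$
If this upper limit is less than $\eta_0$, for instance if $\|u_0\|_{H^1}<\eta_0$, then $u$ contains a supersonic wave.
\item[\rm(ii)] If $u$ has $n$ outgoing solitons with a dispersive residue, then
$\sum_{j=1}^nI(c_j^+)\ge\int u_0$.
\end{itemize}
\end{theorem}

\noindent\emph{Comments on the results:}

\medskip

1. Theorem \ref{TH2} confirms the prediction of \cite[Remark 2]{MMM}, both in the regime of that paper and in the regime of \cite{MM}. In these regimes, two solitons followed by a dispersive tail cannot be the final state. There is no conflict with the convergence proved in \cite{MMM} and \cite{MM}, since the third wave travels behind the line $x=\sigma t$.

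\medskip

2. We do not prove that the third wave converges to a profile $Q_{c_3}$. If $U$ resolves into solitons and a dispersive residue, it is necessarily a soliton. We also give no explicit lower bound on its amplitude, and we do not discuss whether alternative (i) of Theorem~\ref{TH1} can occur outside the regimes (a) and (b).

\medskip

3. For the KdV equation, the analogue of Theorem \ref{TH3} is a classical consequence of inverse scattering. Part (i) reflects the fact that $-\px^2-u_0/3$ has a negative eigenvalue when $\int u_0\ge0$ and $u_0\not\equiv 0$, see \cite{Si}. Part (ii) follows from the first trace formula of \cite{ZF}. See \cite{HS} for the comparison with water tank experiments. We are not aware of an earlier result of this type for \eqref{BBM}, where no such spectral theory is available.

\subsection{Strategy of the proofs}

(1) In Section 2, we prove two almost monotonicity formulas for cut-off functions that move at the sonic speed and have width of order $t^{1/3}$. The first says that volume crosses the sonic line from left to right. It uses only the sign of $u^2$. The same localized functional was used by Mu\~noz and Ponce \cite{MP} for KdV type equations, and the way we absorb the error terms is the test function method of \cite{MiP}.

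The second formula says that $M-E=\int(u_x^2-\frac23u^3)$ crosses the sonic line from right to left. In the monotonicity arguments of \cite{MMT}, \cite{EM} and \cite{MM}, the cut-off is strictly supersonic, and the excess speed absorbs the nonlinear terms. At the sonic speed there is no such gain, and the nonlinear terms are as large as the linear ones. We show that the current nevertheless has a sign, up to an explicit derivative. In the long wave limit, this is the inequality
\begin{equation}\label{model}
\int\big(3f_{xx}^2-8ff_x^2+f^4\big)\ge\kappa\int\big(f_{xx}^2+f^4\big),\qquad \kappa>0 .
\end{equation}
The sign of the energy current was exploited by Tao \cite{T2} for defocusing (gKdV) equations, where each term of the current is nonnegative. Here the middle term has no sign, and the Cauchy--Schwarz inequality is not sufficient to control it.

\medskip

(2) In Section 3, we define the volume $\VV(u)$ that ends up to the right of the sonic line, and we show that $\VV(u)>0$ forces a supersonic wave. Indeed, volume can only be carried to the right at the price of a flux of $M-E$ to the left. This leaves a negative amount of $M-E$ on the right, which cannot disperse. In Section 4, we extend this result to solutions with outgoing solitons.

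\medskip

(3) In Section 5, we show that $\VV(U)\ge I(c_1)+I(c_2)$. On the other hand, the conservation laws imply that after an inelastic collision, two solitons have a total volume strictly less than $I(c_1)+I(c_2)$. The residue therefore has positive outgoing volume, and step (2) applies.

\section{Monotonicity formulas along the sonic line}

\subsection{Notation and local conservation laws}

Let $G=(1-\px^2)^{-1}$, the convolution with $\frac12e^{-|x|}$. Then \eqref{BBM} reads $u_t+\px G(u+u^2)=0$. For $0<a<1$, set
$$\|v\|_{L^2_a}=\|e^{ax}v\|_{L^2},\qquad \|v\|_{H^1_a}=\|e^{ax}v\|_{H^1}.$$
The operator $\px G$ is bounded from $L^2$ to $H^1$ and from $L^2_a$ to $H^1_a$. We say that a solution $u$ \emph{decays on the right} if $u(0)\in H^1\cap H^1_a$ for some $a\in(0,1)$. In this case $u\in C^1(\RR,H^1\cap H^1_a)$, and Gronwall's lemma gives
\begin{equation}\label{gron}
\|u(t)\|_{H^1_a}\le Ce^{C|t|},\qquad t\in\RR .
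\end{equation}

In order to subtract solitons, we allow a small source term. A function $w\in C^1([t_0,\infty),H^1\cap H^1_a)$, with $t_0\ge1$, is called \emph{admissible} if it is bounded in $H^1$ and if, for some $b>0$,
\begin{equation}\label{adm}
w_t+\px G(w+w^2)=F,\qquad \|F(t)\|_{H^1}+\|F(t)\|_{H^1_a}\le Ce^{-bt}.
\end{equation}
This property is preserved when $a$ is decreased. As above, there is $K\ge2$ such that
\begin{equation}\label{K}
\|w(t)\|_{H^1_a}\le Ce^{aKt},\qquad t\ge t_0 .
\end{equation}
Constants denoted by $C$ may depend on the function under study. They never depend on time or on the parameters of the cut-off functions.

To $w\in H^1$ we associate
\begin{equation}\label{defs}
h=G(w+w^2),\qquad J=h-w=h_{xx}+w^2,\qquad e=w_x^2-\frac23w^3,\qquad \CC=J^2+w_x^2-h_x^2 .
\end{equation}
Note that $h\in H^3$ and $J\in H^1$. For a weight $\varphi(t,x)$, we set
$$
V_\varphi(t)=\int(\varphi-\varphi_{xx})\,w,\qquad \EE_\varphi(t)=\int\varphi\, e,\qquad D=\partial_t+\px .
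$$
All our weights are smooth in $x$, vanish on a left half-line and grow at most linearly. The computations below are thus justified by $w\in C^1(H^1\cap H^1_a)$.

\begin{lemma}[Local conservation laws]\label{LE:loc}
If $w$ satisfies the equation in \eqref{adm}, then
\begin{align}
\dot V_\varphi&=\int\varphi_xw^2+\int(D\varphi-D\varphi_{xx}+\varphi_{xxx})\,w+\int(\varphi-\varphi_{xx})F,\label{dV}\\
\dot \EE_\varphi&=\int(D\varphi)\,e-\int\varphi_x\,\CC+2\int\varphi\,(w_xF_x-w^2F).\label{dE}
\end{align}
\end{lemma}

\begin{proof}
The equation can be written $(1-\px^2)Dw+\px(w_{xx}+w^2)=(1-\px^2)F$, which gives \eqref{dV}. Next, $w_t=-h_x+F$. Using $h_{xx}=J-w^2$ in the first term below and $w^2=J-h_{xx}$ in the second,
$$
e_t-2(w_xF_x-w^2F)=-2w_xh_{xx}+2w^2h_x=\px\Big(J^2+\frac23w^3-h_x^2\Big)=\px(\CC-e).
$$
This gives \eqref{dE}.
\end{proof}

\subsection{Sign of the current}

Set $q=h_x$, $p=h_{xx}$, $r=|q|^{2/3}$, and
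$$
\Pi(h,q)=q\Big(-h^2+\frac43hr-\frac53r^2\Big),\qquad B=2Jq+\Pi(h,q),\qquad N=p^2+r^4+w^4 .
$$

\begin{lemma}[The current is positive up to a derivative]\label{LE:sign}
There exist absolute constants $\eta_1\in(0,1)$ and $\kappa,C>0$ such that, for any $w\in H^1$ and at almost every point where $|w|+|h|\le\eta_1$,
\begin{equation}\label{sign}
\CC+B_x\ge J_x^2+\kappa N,\qquad |B|\le CN^{7/8},\qquad |e|\le2J_x^2+CN^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $w_x=q-J_x$ and $J=p+w^2$,
\begin{equation}\label{s1}
\CC+2(Jq)_x=J_x^2+J(J+2p)=J_x^2+(p+w^2)(3p+w^2).
\end{equation}
The function $\Pi$ is of class $C^1$ on $\RR^2$. As $q^2=r^3$,
$$
\px\big[\Pi(h,q)\big]=-2hr^3+\frac43r^4+p\Big(-h^2+\frac{20}9hr-\frac{35}9r^2\Big).
$$
Let $S=27h^2+20hr-35r^2$. Completing the square in $p$, we find
\begin{equation}\label{s2}
\begin{split}
(p+h^2)(3p+h^2)+\px\big[\Pi(h,q)\big]&=3p^2+\frac{pS}9+h^4-2hr^3+\frac43r^4\\
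&=3\Big(p+\frac S{54}\Big)^2+\frac{Z(h,r)}{972},
\end{split}
\end{equation}
where
\begin{align*}
Z(h,r)&=243h^4-1080h^3r+1490h^2r^2-544hr^3+71r^4\\
&=3\,(9h^2-20hr+4r^2)^2+r^2\,(74h^2-64hr+23r^2).
\end{align*}
Since $64^2<4\cdot74\cdot23$, we have $Z(h,r)>0$ for $(h,r)\ne(0,0)$. The right-hand side of \eqref{s2} is thus a polynomial in $(p,h,r)$ which is positive away from the origin. It is homogeneous of degree $4$ if $p$ is given weight $2$. Hence it is at least $\kappa_0(p^2+h^4+r^4)$ for some $\kappa_0>0$. (Integrating this inequality gives \eqref{model}.)

It remains to replace $h^2$ by $w^2$. We have
$$|w^2-h^2|=|J|\,|w+h|\le\eta_1(|p|+w^2).$$
For $\eta_1\le\frac12$, it follows that $N$ and $p^2+h^4+r^4$ are comparable, with absolute constants, and that
$$
\big|(p+w^2)(3p+w^2)-(p+h^2)(3p+h^2)\big|=|w^2-h^2|\,|4p+w^2+h^2|\le C\eta_1N .
$$
For $\eta_1$ small, the first estimate in \eqref{sign} follows from \eqref{s1} and \eqref{s2}. The other two follow from $|J|\le CN^{1/2}$, $|q|\le N^{3/8}$, $|w|+|h|\le CN^{1/4}$ and $w_x^2\le2J_x^2+2q^2$.
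\end{proof}

We now fix
\begin{equation}\label{eta}
\eta_0=\eta_1/4 .
\end{equation}

\subsection{Almost monotonicity laws}

Fix a smooth even function $\chi$, positive on $(-1,1)$ and zero elsewhere, such that $\int\chi^8=1$. Set $\Theta(z)=\int_{-\infty}^z\chi^8$. For $C^1$ functions $X(t)$ and $L(t)\ge1$, let
\begin{equation}\label{phi}
\varphi(t,x)=\Theta(z),\qquad z=\frac{x-t-X(t)}{L(t)},\qquad \nu=|\dot X|+|\dot L| .
\end{equation}
Thus $\varphi_x=L^{-1}\chi^8(z)$, $\int\varphi_x=1$, and $D\varphi=-(\dot X+z\dot L)\varphi_x$. In particular, $|D\varphi|\le\nu\varphi_x$.

\begin{proposition}[Almost monotonicity at the sonic speed]\label{PR:mono}
Let $w$ be a solution of \eqref{BBM} that decays on the right, so that $F=0$. Alternatively, let $w$ be admissible and assume that $\varphi=0$ for $x\le0$.
\begin{itemize}
\item[\rm(i)] Volume.
\begin{equation}\label{mV}
\Big|\dot V_\varphi-\int\varphi_xw^2\Big|\le\frac12\int\varphi_xw^2+C\big(\nu^2+L^{-4}+\|F\|_{H^1_a}\big).
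\end{equation}
\item[\rm(ii)] Energy. If $\nu\le\frac12$ and $|w|+|h|\le\eta_1$ on the support of $\varphi_x$, then
\begin{equation}\label{mE}
\dot\EE_\varphi+\frac\kappa2\int\varphi_xw^4\le C\big(\nu^4+L^{-8}+\|F\|_{H^1_a}\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The terms containing $F$ in \eqref{dV} and \eqref{dE} are bounded by $C\|F\|_{H^1_a}$. The first two derivatives of $\chi^8$ are $O(\chi^6)$, so that
$$|D\varphi-D\varphi_{xx}+\varphi_{xxx}|\le C(\nu+L^{-2})\,L^{-1}\chi^4(z).$$
By the Cauchy--Schwarz inequality, the second term in \eqref{dV} is at most $C(\nu+L^{-2})(\int\varphi_xw^2)^{1/2}$ in absolute value. This proves \eqref{mV}.

From \eqref{dE}, \eqref{sign} and an integration by parts,
$$
\dot\EE_\varphi\le\nu\int\varphi_x\big(2J_x^2+CN^{3/4}\big)-\int\varphi_x\big(J_x^2+\kappa N\big)+C\int|\varphi_{xx}|N^{7/8}+C\|F\|_{H^1_a}.
$$
Since $|\varphi_{xx}|\le CL^{-2}\chi^7(z)$, Young's inequality gives
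$$
C\nu N^{3/4}\le\frac\kappa4N+C'\nu^4,\qquad C|\varphi_{xx}|N^{7/8}\le\frac\kappa4\varphi_xN+C'L^{-9}\mathbf 1_{|z|\le1},
$$
and \eqref{mE} follows.
\end{proof}

\section{Outgoing volume and supersonic waves}

\subsection{The outgoing volume}

Let
$$\psi_L(t,x)=\Theta\Big(\frac{x-t}L-2\Big),\qquad \psi(t,x)=\psi_{t^{1/3}}(t,x)\quad(t\ge1).$$
The function $\psi_L$ vanishes for $x\le t+L$ and equals $1$ for $x\ge t+3L$. The weight $\psi$ has the form \eqref{phi} with $L=t^{1/3}$, $X=2L$ and $\nu=t^{-2/3}$.

If $w$ is admissible, then \eqref{mV} gives $\dot V_\psi\ge-Ct^{-4/3}$. Hence the \emph{outgoing volume}
$$\VV(w)=\lim_{t\to+\infty}V_\psi(t)\in(-\infty,+\infty]$$
is well defined, and
\begin{equation}\label{V1}
\VV(w)\ge V_\psi(t)-Ct^{-1/3}.
\end{equation}

\begin{lemma}[Lower bound on the outgoing volume]\label{LE:low}
Let $u$ be a solution that decays on the right. Let $L\ge2$, $|t_1|\le L$ and $|X_1|\le2L$. Let $\varphi$ be given by \eqref{phi}, with this constant $L$ and with the affine function $X$ such that $X(t_1)=X_1$ and $X(L^3)=2L$. Then
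\begin{equation}\label{low}
\VV(u)\ge V_\varphi(t_1)+\frac12\int_{t_1}^{L^3}\!\!\int\varphi_xu^2\,dx\,dt-\frac CL .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nu\le8L^{-2}$, and $\varphi=\psi$ at $t=L^3$. Integrate \eqref{mV} over $[t_1,L^3]$ and use \eqref{V1} at $t=L^3$.
\end{proof}

\subsection{A positive outgoing volume creates a supersonic wave}

\begin{proposition}\label{PR:wave}
Let $w$ be admissible, with
$$\limsup_{t\to+\infty}\|w(t)\|_{L^\infty(x\ge t)}<\eta_0\qquad\text{and}\qquad\VV(w)>0 .$$
Then $w$ contains a supersonic wave.
\end{proposition}

\begin{proof}
For $t$ large and $x\ge t$, the expression of the kernel of $G$ gives $|h(t,x)|\le2\eta_0+Ce^{-(x-t)}$. Hence there is $L_*$ such that
\begin{equation}\label{sm}
|w|+|h|\le\eta_1\qquad\text{for } t\ge L_*,\ x\ge t+L_* .
\end{equation}
By \eqref{mE}, $\dot\EE_\psi\le Ct^{-8/3}$ for $t$ large. Since $\EE_\psi$ is bounded, it has a finite limit $\EE^+$, and
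\begin{equation}\label{E1}
\EE_\psi(t)\ge\EE^+-Ct^{-5/3}.
\end{equation}

\emph{Step 1. We claim that $\EE^+<0$.} Suppose that $\EE^+\ge0$. Let $L$ be large, and set
$$t_1=\frac L{2K},\qquad T=L^3,\qquad\varphi=\psi_L,$$
where $K$ is as in \eqref{K}. For this weight $\nu=0$, and $\varphi=\psi$ at time $T$. At time $t_1$, $\varphi$ is supported in $x\ge Kt_1+L/2$, so that by \eqref{K},
$$|V_\varphi(t_1)|+|\EE_\varphi(t_1)|\le Ce^{-aL/2}.$$
By \eqref{E1}, $\EE_\varphi(T)\ge-CL^{-5}$. In view of \eqref{sm}, we may integrate \eqref{mE} over $[t_1,T]$:
$$
\frac\kappa2\int_{t_1}^T\!\!\int\varphi_xw^4\le\EE_\varphi(t_1)-\EE_\varphi(T)+CTL^{-8}+Ce^{-bt_1}\le CL^{-5}.
$$
Since $\int\varphi_x=1$, the Cauchy--Schwarz inequality gives
$$\int_{t_1}^T\!\!\int\varphi_xw^2\le CT^{1/2}L^{-5/2}=\frac CL .$$
We now integrate \eqref{mV} over $[t_1,T]$:
$$
V_\psi(T)=V_\varphi(T)\le V_\varphi(t_1)+\frac32\int_{t_1}^T\!\!\int\varphi_xw^2+CTL^{-4}+Ce^{-bt_1}\le\frac CL .
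$$
Letting $L\to\infty$, we obtain $\VV(w)\le0$, a contradiction.

\medskip

\emph{Step 2. The negative energy moves at a supersonic speed.} We have $\frac23\int\psi w^3\ge-\EE_\psi$. By Step 1, $\int\psi|w|^3\ge|\EE^+|$ for $t$ large. By the Cauchy--Schwarz inequality, there is $\theta>0$ such that, for $t$ large,
\begin{equation}\label{w4}
\kappa\int\psi w^4\ge\frac{\kappa|\EE^+|^2}{\|w(t)\|_{L^2}^2}\ge2\theta .
\end{equation}
Let $\Phi(t,x)=\int_{-\infty}^x\psi(t,x')\,dx'$. Then $0\le\Phi\le(x-t)_+$ and $|D\Phi|\le\int|D\psi|\le t^{-2/3}$. By \eqref{sm}, Lemma \ref{LE:sign} applies on the whole support of $\Phi_x=\psi$. Thus \eqref{dE} gives
$$
\dot\EE_\Phi\le Ct^{-2/3}-\kappa\int\psi w^4+C\int\psi_xN^{7/8}+Ce^{-bt}.
$$
Since $w$ is bounded in $H^1$, $N$ is bounded in $L^1$. By H\"older's inequality,
$$\int\psi_xN^{7/8}\le\Big(\int\psi_xN\Big)^{7/8}\le Ct^{-7/24}.$$
With \eqref{w4}, we obtain $\EE_\Phi(t)\le-\theta t$ for $t$ large, and therefore
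$$\int(x-t)_+\,w_+^3(t,x)\,dx\ge\theta t .$$
The region $x\le(1+\delta)t$ contributes at most $C\delta t$ to this integral, and we fix $\delta\in(0,1)$ such that $C\delta\le\theta/2$. The contribution of the region $x\ge2Kt$ tends to $0$, by \eqref{K}. The remaining region contributes at most
$$2Kt\,\|w(t)\|_{L^2}^2\sup_{x\ge(1+\delta)t}w_+(t,x).$$
This proves \eqref{super}.
\end{proof}

\section{Solutions with outgoing solitons}

The convergence in \eqref{out} comes without a rate. For solutions that decay on the right, it is automatically exponential near each soliton, so that the solitons can be subtracted one after the other.

\begin{lemma}[Removal of the fastest soliton]\label{LE:rem}
Let $w$ be admissible and let $1<\sigma<c$. Assume that there is a continuous function $\xi$ such that $\xi(t)/t\to c$ and
$$\lim_{t\to+\infty}\|w(t)-Q_c(\cdot-\xi(t))\|_{L^\infty(x\ge\sigma t)}=0 .$$
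Then $\xi(t)-ct$ has a finite limit $x^+$, and $w(t,x)-Q_c(x-ct-x^+)$ is admissible.
\end{lemma}

The proof follows the method of exponential weights of Pego and Weinstein \cite{PW2} and Miller and Weinstein \cite{MW}. It is given in Appendix A.

\begin{proposition}[Volume not carried by the solitons]\label{PR:main}
Let $u$ be a solution that decays on the right and has $n\ge0$ outgoing solitons, with residue $w$. Assume that
$$\limsup_{t\to+\infty}\|w(t)\|_{L^\infty(x\ge t)}<\eta_0\qquad\text{and}\qquad \VV(u)>\sum_{j=1}^nI(c_j^+).$$
Then $w$ contains a supersonic wave.
\end{proposition}

\begin{proof}
We construct by induction exact solitons $R_j=Q_{c_j^+}(x-c_j^+t-x_j^+)$ such that $x_j(t)-c_j^+t\to x_j^+$ and $w_j=u-\sum_{i\le j}R_i$ is admissible.

The function $w_0=u$ is admissible. Given $w_{j-1}$, choose $\sigma'\in(\sigma,c_j^+)$, with $\sigma'>c_{j+1}^+$ if $j<n$. By \eqref{out}, $w_{j-1}-Q_{c_j^+}(\cdot-x_j(t))$ tends to $0$ uniformly on $x\ge\sigma't$. Lemma \ref{LE:rem} then provides $R_j$.

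We have $\|w_n(t)-w(t)\|_{H^1}\to0$. Moreover, $\int(\psi-\psi_{xx})R_j\to I(c_j^+)$, because $c_j^+>1$. Hence $\VV(w_n)=\VV(u)-\sum_jI(c_j^+)>0$, and Proposition \ref{PR:wave} applies to $w_n$.
\end{proof}

\section{Volume balance and proofs of the theorems}

\subsection{The volume brought by the incoming solitons}

We shall use the local conservation of mass. For a solution $u$, with $h=G(u+u^2)$, it reads
\begin{equation}\label{mass}
\partial_t(u^2+u_x^2)+\px\Big(2uh-u^2-\frac23u^3\Big)=0 .
\end{equation}

\begin{lemma}\label{LE:U}
The solution $U$ decays on the right, and $\VV(U)\ge I(c_1)+I(c_2)$.
\end{lemma}

\begin{proof}
Let $\rho(x)=\arctan(e^{x/2})$. Then $\rho'(x)\le e^{|x-x'|/2}\rho'(x')$, so that $G$ is bounded on $L^2(\rho'dx)$. Since $U$ is bounded, $\int\rho'(x-y)h^2\le C\int\rho'(x-y)U^2$ uniformly in $y$. By \eqref{mass}, if $K_0$ is large enough, then for every $R$ the function
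$$t\mapsto\int\rho(x-R-K_0t)\,(U^2+U_x^2)(t,x)\,dx$$
is nonincreasing. Compare its values at $t=0$ and $t=-R/(2K_0)$, for $R>0$. At the latter time, the weight is $\rho(x-R/2)$ and the two solitons are centered in $x<0$. By \eqref{U}, there is $\gamma'>0$ such that
$$\int_{x\ge R}(U^2+U_x^2)(0,x)\,dx\le Ce^{-\gamma'R}.$$
Thus $U(0)\in H^1_a$ for $a>0$ small.

Next, apply Lemma \ref{LE:low} with $t_1=-\sqrt L$ and $X_1=-2L$. At time $t_1$, the function $\varphi-\varphi_{xx}$ is bounded, vanishes for $x\le-4L$ and equals $1$ for $x\ge-L$. By \eqref{gron},
$$\int_{x\ge L}|U(t_1)|\le Ce^{-aL+C\sqrt L}.$$
By \eqref{U}, replacing $U(t_1)$ by the sum of the two solitons on $[-4L,L]$ produces an error $O(\sqrt Le^{-\gamma\sqrt L})$. The solitons are centered at $-c_j\sqrt L$. Hence $V_\varphi(t_1)\to I(c_1)+I(c_2)$ as $L\to\infty$, and \eqref{low} gives the result.
\end{proof}

\subsection{Two solitons lose volume in an inelastic collision}

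Write $M(c)=M(Q_c)$ and $E(c)=E(Q_c)$, and set $M(1)=E(1)=I(1)=0$. The next lemma complements the monotonicity of the speeds observed in \cite{MMM} and \cite[Lemma 4.1]{MM}.

\begin{lemma}\label{LE:alg}
Let $c_1>c_2>1$ and $d_1\ge d_2\ge1$, with $(d_1,d_2)\ne(c_1,c_2)$. Assume that
\begin{equation}\label{alg}
m:=\sum_{j=1,2}\big(M(c_j)-M(d_j)\big)\ge0,\qquad \sum_{j=1,2}\big(E(c_j)-E(d_j)\big)\le c_2\,m .
\end{equation}
Then $I(d_1)+I(d_2)<I(c_1)+I(c_2)$.
\end{lemma}

\begin{proof}
From $\int Q^2=6$ and $\int (Q')^2=\frac65$, we get $M(c)=\frac65(c-1)^{3/2}c^{-1/2}(6c-1)$. Using also $Q_c+Q_c^2=c(Q_c-Q_c'')$, we find
$$
M'(c)=\frac35(c-1)^{1/2}c^{-3/2}(24c^2-8c-1)>0,\qquad E'(c)=cM'(c),\qquad I'(c)=g(c)M'(c),
$$
where
$$g(c)=\frac{5c}{c-1}\cdot\frac{2c-1}{24c^2-8c-1}.$$
Both factors are positive and strictly decreasing on $(1,\infty)$; the derivative of the second has the sign of $-48c(c-1)-10$. So $g$ is positive and strictly decreasing.

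Let $\omega(s)=\sum_{j=1,2}(\mathbf 1_{s<d_j}-\mathbf 1_{s<c_j})$. For $f=M,E,I$, we have $\sum_j(f(d_j)-f(c_j))=\int_1^\infty\omega f'$. In particular, $\int\omega M'=-m$.

Suppose that $d_2>c_2$. Since $m\ge0$, we then have $c_2<d_2\le d_1<c_1$, and $\omega=\mathbf 1_{[c_2,d_2)}-\mathbf 1_{[d_1,c_1)}$. Hence $\int\omega(s)(s-d_2)M'(s)\,ds<0$, that is,
$$\sum_{j=1,2}\big(E(c_j)-E(d_j)\big)>d_2m\ge c_2m .$$
This contradicts \eqref{alg}.

Thus $d_2\le c_2$. Whatever the value of $d_1$, it follows that $\omega\le0$ on $(1,c_1)$ and $\omega\ge0$ on $(c_1,\infty)$. Moreover, $\omega$ is nonzero on some interval. Therefore
$$\sum_{j=1,2}\big(I(d_j)-I(c_j)\big)=\int\omega\,gM'<g(c_1)\int\omega M'=-g(c_1)\,m\le0 .$$
\end{proof}

\subsection{Proofs of Theorems \ref{TH1} and \ref{TH2}}

\begin{proof}[Proof of Theorem \ref{TH1}]
Set $d_j=c_j^+$ for $j\le n$, and $d_j=1$ for $n<j\le2$. The residue is bounded in $H^1$ and tends to $0$ locally uniformly around each soliton. Hence, by \eqref{U} and the conservation laws, as $t\to+\infty$,
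$$
M(w(t))\to\sum_{j=1,2}\big(M(c_j)-M(d_j)\big),\qquad E(w(t))\to\sum_{j=1,2}\big(E(c_j)-E(d_j)\big).
$$
By \eqref{small}, for $t$ large, $E(w)\le(1+\frac23\|w\|_{L^\infty})M(w)\le c_2M(w)$. Thus \eqref{alg} holds.

If $(d_1,d_2)=(c_1,c_2)$, then $n=2$ and $M(w(t))\to0$, which is (i). Otherwise, Lemmas \ref{LE:U} and \ref{LE:alg} give
$$\VV(U)\ge I(c_1)+I(c_2)>\sum_{j=1}^nI(c_j^+),$$
and (ii) follows from Proposition \ref{PR:main}.

The two alternatives clearly exclude each other. The last assertion holds because a dispersive residue satisfies \eqref{small} and contains no supersonic wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
We recall the known descriptions of the collision. In both of them, the asymptotic stability of the outgoing solitons includes the convergence $\dot x_j(t)\to c_j^+$.

In case (a), we use Theorem 1 and Section 4.2 of \cite{MM}, through the change of variables in Appendix C of that paper, with $\lambda=(\bar c-1)/\bar c$ and $\mu_0=\mu$. For $\mu$ small, $U$ has two outgoing solitons, with $\sigma=1+(\bar c-1)/100$, and
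$$c_1^+>c_1,\qquad \limsup_{t\to+\infty}\|w(t)\|_{H^1}\le C(\bar c)\,|\ln\mu|^{1/2}\mu^2 .$$

In case (b), let $\epsilon=c_2-1$. By \cite[Theorem 1.1]{MMM}, for $\epsilon$ small, $U$ has two outgoing solitons, with $\sigma=(1+c_2)/2$, and for $t$ large,
$$c_1^+>c_1,\qquad \|w_x(t)\|_{L^2}+\epsilon^{1/2}\|w(t)\|_{L^2}\le C(c_1)\,\epsilon^{9/4}.$$
In particular, $\|w(t)\|_{L^\infty}\le C(c_1)\epsilon^2$.

In both cases, \eqref{small} holds if the parameter is small enough, and alternative (i) of Theorem~\ref{TH1} fails. Thus $w$ satisfies \eqref{super} for some $\delta>0$. Now $w\to0$ uniformly on $x\ge\sigma t$, and $U-w\to0$ uniformly on $x\le\sigma t$. It follows that $1+\delta<\sigma$, and that \eqref{third} holds with $\sigma_1=1+\delta$ and $\sigma_2=\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{TH3}}

(i) By Proposition \ref{PR:wave}, it suffices to show that $\VV(u)>0$.

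First, $m_0=\inf_t\int u^2(t)$ is positive. If $E(u_0)\ne0$, this follows from $|E(u)|\le C\int u^2$. If $E(u_0)=0$, then $\|u(t)\|_{L^\infty}\ge\frac32$ for all $t$, since $u(t)\not\equiv0$, and we use $\|u\|_{L^\infty}^2\le\|u\|_{L^2}\|u_x\|_{L^2}$.

Second, the flux in \eqref{mass} is bounded in $L^1$. Using a cut-off at scale $L$, we obtain, for $t\ge0$,
$$\int_{|x|\ge L/4}u^2(t)\le\int_{|x|\ge L/8}\big(u_0^2+(u_0')^2\big)+\frac{Ct}L .$$
Hence there is $\theta\in(0,\frac18)$ such that, for all $L$ large,
$$\int_{|x|\le L/4}u^2(t)\ge\frac{m_0}2\qquad\text{for }0\le t\le\theta L .$$

We apply Lemma \ref{LE:low} with $t_1=0$ and $X_1=0$. For $0\le t\le\theta L$ and $|x|\le L/4$, we have $|z|\le\frac12$ in \eqref{phi}. Thus $\varphi_x\ge\chi_0/L$ there, where $\chi_0=\min_{|z|\le1/2}\chi^8>0$. By dominated convergence, $V_\varphi(0)\to\Theta(0)\int u_0=\frac12\int u_0$ as $L\to\infty$. Therefore \eqref{low} yields
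$$\VV(u)\ge\frac12\int u_0+\frac14\chi_0\theta m_0>0 .$$

(ii) We apply Lemma \ref{LE:low} with $t_1=0$ and $X_1=-2L$. Now $V_\varphi(0)\to\int u_0$, so that $\VV(u)\ge\int u_0$. A dispersive residue contains no supersonic wave. Hence $\VV(u)\le\sum_jI(c_j^+)$ by Proposition \ref{PR:main}. \qed

\appendix

\section{Exponential convergence near an outgoing soliton}

\subsection{The linearized flow}

Let $c>1$ and $\Lambda Q_c=\partial_cQ_c$. In the frame of the soliton, the linearized equation is $v_t=Av$, where
$$Av=c\,v_x-\mathcal Kv,\qquad \mathcal Kv=\px G(v+2Q_cv).$$
We use the following known result.

\begin{claim}\label{CL:spec}
For any $c>1$ and any $a>0$ small enough, the operator $A$ in $L^2_a$ has no eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$. Its generalized kernel is spanned by $Q_c'$ and $\Lambda Q_c$.
\end{claim}

Miller and Weinstein \cite{MW}, building on \cite{PW1}, proved this outside a discrete set of speeds. That set is empty by Martel \cite[Theorem 2]{Ma}. For the statement in the above form, see \cite[Lemma 3.1 and Proposition 3.2]{CDM}.

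\begin{claim}\label{CL:semi}
For $a>0$ small enough, there exist $\beta>0$ and a bounded projection $P$ on $H^1_a$, commuting with $e^{tA}$, whose kernel is spanned by $Q_c'$ and $\Lambda Q_c$, such that
$$\|e^{tA}Pv\|_{H^1_a}\le Ce^{-\beta t}\|v\|_{H^1_a},\qquad t\ge0 .$$
\end{claim}

\begin{proof}
After conjugation by $e^{ax}$, the operator $A_0=c\px-\px G$ has the symbol $-c\zeta+\zeta/(1-\zeta^2)$, where $\zeta=a-ik$, $k\in\RR$. Its real part is
$$-ca+\frac{a(1-|\zeta|^2)}{|1-\zeta^2|^2}\le-a\Big(c-\frac1{1-a^2}\Big),$$
which is negative for $a<k_c$. So $e^{tA_0}$ decays exponentially on $H^1_a$. The operator $(A-A_0)v=-2\px G(Q_cv)$ is compact on $H^1_a$. Hence $e^{tA}$ is a quasi-compact semigroup: it decays exponentially on the spectral complement of the generalized eigenspaces associated with $\operatorname{Re}\lambda\ge0$, see \cite[Section V.3]{EN}. We conclude by Claim \ref{CL:spec}.
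\end{proof}

\subsection{Proof of Lemma \ref{LE:rem}}

We decrease $a$ so that $a\le k_c/4$ and Claim \ref{CL:semi} applies. We work for $t$ large, and $b_1,b_2,b_3$ denote positive constants.

\medskip

\emph{Step 1. Modulation.} Fix $f_1,f_2\in C_c^\infty(\RR)$, biorthogonal to $Q_c'$, $\Lambda Q_c$. By the implicit function theorem, there are $C^1$ functions $s(t)$ and $y(t)$, with $s(t)\to c$ and $y(t)-\xi(t)\to0$, such that
$$v(t,x)=w(t,x+y(t))-Q_{s(t)}(x)$$
satisfies $\int vf_1=\int vf_2=0$. The function $v$ is bounded in $H^1$, and it tends to $0$ uniformly on $x\ge-\frac12(c-\sigma)t$. Its equation is
\begin{equation}\label{v}
v_t=\dot y\,v_x-\px G(v+2Q_sv+v^2)+(\dot y-s)Q_s'-\dot s\,\Lambda Q_s+F(t,\cdot+y).
\end{equation}
We test \eqref{v} against $f_1$ and $f_2$, and move the derivatives and $G$ onto these functions. We obtain a linear system for $(\dot y-s,-\dot s)$ whose matrix tends to the identity. Since $\px Gf_i=O(e^{-|x|})$, this gives
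\begin{equation}\label{par}
|\dot y-s|+|\dot s|\le C\|e^{-|x|/2}v\|_{L^2}+Ce^{-bt}.
\end{equation}
The right-hand side tends to $0$, so that $\dot y\to c$. It is also bounded by $C\|v\|_{H^1_a}+Ce^{-bt}$.

\medskip

\emph{Step 2. Decay in the weighted space.} We rewrite \eqref{v} as
$$v_t=\frac{\dot y}cAv+(\dot y-s)Q_c'-\dot s\,\Lambda Q_c+\mathcal R,$$
where
\begin{align*}
\mathcal R={}&\Big(\frac{\dot y}c-1\Big)\mathcal Kv-\px G\big(2(Q_s-Q_c)v+v^2\big)\\
&+(\dot y-s)(Q_s'-Q_c')-\dot s\,(\Lambda Q_s-\Lambda Q_c)+F(t,\cdot+y).
\end{align*}
Splitting the line at $x=-\frac12(c-\sigma)t$, we have
$$\|v^2\|_{L^2_a}\le o(1)\|v\|_{L^2_a}+Ce^{-a(c-\sigma)t/2}.$$
Moreover, $\|F(t,\cdot+y)\|_{H^1_a}=e^{-ay}\|F(t)\|_{H^1_a}$. Together with \eqref{par}, this yields
$$\|\mathcal R(t)\|_{H^1_a}\le o(1)\|v(t)\|_{H^1_a}+Ce^{-b_1t}\qquad\text{as }t\to+\infty .$$

By the orthogonality conditions, $v=Pv-(\int f_1Pv)\,Q_c'-(\int f_2Pv)\,\Lambda Q_c$. Thus $\|v\|_{H^1_a}\le C\|Pv\|_{H^1_a}$. We write Duhamel's formula in the time variable $y(t)/c$ and apply $P$, which removes the terms in $Q_c'$ and $\Lambda Q_c$. For $t\ge t_1$ with $t_1$ large, Claim \ref{CL:semi} gives
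$$
\|v(t)\|_{H^1_a}\le Ce^{-\frac\beta2(t-t_1)}\|v(t_1)\|_{H^1_a}+C\int_{t_1}^te^{-\frac\beta2(t-t')}\|\mathcal R(t')\|_{H^1_a}\,dt' ,
$$
with $C$ independent of $t_1$. By Gronwall's lemma, $\|v(t)\|_{H^1_a}\le Ce^{-b_2t}$.

\medskip

\emph{Step 3. Conclusion.} Integrating \eqref{par}, we find $x^+\in\RR$ such that
$$\|v(t)\|_{H^1_a}+|s(t)-c|+|y(t)-ct-x^+|\le Ce^{-b_3t}.$$
In particular, $\xi(t)-ct\to x^+$. Let $R=Q_c(x-ct-x^+)$ and $\tilde w=w-R$. Then $|\tilde w|\le Ce^{-b_3t}e^{-a(x-ct)}$, and so
$$|\tilde wR|\le Ce^{-b_3t}e^{-\frac34k_c|x-ct|}.$$
For $a'=\min(a,b_3/(2c))$, the norms of $\tilde wR$ in $L^2$ and in $L^2_{a'}$ are at most $Ce^{-b_3t/2}$. Since
$$\tilde w_t+\px G(\tilde w+\tilde w^2)=F-2\px G(\tilde wR),$$
the function $\tilde w$ is admissible. \qed

\end{document}
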